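\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\til}{T_{p,q}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\title{Recognizing Subgraphs of Hyperbolic Tilings of Any Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\frac1p+\frac1q<\frac12$, let $\til$ be the graph of the tiling of the hyperbolic plane by regular $p$-gons, with $q$ of them at each vertex. Ingervo and Kisfaludi-Bak showed that its $n$-vertex subgraphs and induced subgraphs can be recognized in $n^{O(\log n)}$ time when $q=O(\log n)$, and they asked whether this is possible for large $q$. We prove the following.
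\begin{itemize}
\item Both problems can be solved in $2^{O(q)}\cdot n^{O(1+\log n/\log(pq))}$ time. This is $n^{O(\log n)}$ for $q=O(\log^2 n)$.
\item Whatever the values of $p$ and $q$, subgraphs can be recognized in $2^{O(\sqrt{n/\log n})}$ time and induced subgraphs in $2^{O(n^{1/3})}$ time.
\item For each fixed $p\ge3$, both problems are NP-complete if $q$ is part of the input. Under the Exponential Time Hypothesis, the factor $2^{O(q)}$ and the exponents $\sqrt{n/\log n}$ and $n^{1/3}$ are all optimal.
\end{itemize}
Under this hypothesis the question therefore has a negative answer, and the induced problem is strictly easier than the non-induced one. The main structural idea is that, in a suitably chosen embedding, almost all components at a cut vertex are separated by curves with short descriptions. The plane can be cut along these curves and reassembled in a predictable order.
\end{abstract}

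\section{Introduction}

Deciding whether a \emph{pattern} $H$ occurs as a subgraph, or as an induced subgraph, of a \emph{host} graph is one of the basic NP-complete problems. Planarity helps only a little: under the Exponential Time Hypothesis (ETH)~\cite{IP}, the best possible running time on $n$-vertex planar graphs is $2^{\Theta(n/\log n)}$~\cite{BNZ}.

We consider hosts that are infinite and very symmetric. The graph $\til$ is formed by the vertices and edges of the tiling by regular $p$-gons in which $q$ tiles meet at each vertex. In \textsc{Tiling (Induced) Subgraph Recognition} we must decide whether a given $n$-vertex graph $H$ is isomorphic to an (induced) subgraph of $\til$. For the square grid $T_{4,4}$, recognizing subgraphs is NP-complete~\cite{BC}. Hyperbolic tilings, where $\frac1p+\frac1q<\frac12$, behave differently. The main theorem of Ingervo and Kisfaludi-Bak~\cite{IK} solves both problems for these tilings in time
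\begin{equation}\label{eq:old}
2^{O(q+q\log\frac{n}{p+q})}\cdot n^{O(1+\log\frac{n}{p+q})}.
\end{equation}
This is $n^{O(\log n)}$ for $q=O(\log n)$, but it grows to $2^{O(n)}$ as $q$ approaches $n$. The first open problem of~\cite{IK} is the first half of the following question.

\begin{question}\label{q:main}
Does $n^{O(\log n)}$ time suffice also for large $q$? If not, what is the optimal running time?
\end{question}

\subsection{Our contribution.}

\subparagraph*{Algorithms.}
All tilings below are hyperbolic. In the upper bounds $p$ and $q$ are part of the input, and the hidden constants are absolute. We first improve both factors of~\eqref{eq:old}.

\begin{theorem}\label{thm:small}
\textsc{Tiling Subgraph Recognition} and \textsc{Tiling Induced Subgraph Recognition} can be solved in time $2^{O(q)}\cdot n^{O(1+\log n/\log(pq))}$.
\end{theorem}

The running time is $n^{O(\log n)}$ for $q=O(\log^2n)$, and it is polynomial if $q=O(\log n)$ and $p=n^{\Omega(1)}$. As in~\cite{IK}, we use dynamic programming over separators. There, each separator vertex contributes a factor $2^q$, because its edges must be distributed between the two sides. We choose separators in which all but two vertices have nearly all of their edges on one side.

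Our second result removes the dependence on $q$.

\begin{theorem}\label{thm:all}
For all $p$ and $q$, \textsc{Tiling Subgraph Recognition} can be solved in time $2^{O(\sqrt{n/\log n})}$ and \textsc{Tiling Induced Subgraph Recognition} in time $2^{O(n^{1/3})}$. If $q\ge n^{1/3}$ and $N=2+n/q$, then the running times are also bounded by $n^{O(N/\log N)}$ and $n^{O(\sqrt N)}$, respectively.
\end{theorem}

In particular, both problems are polynomial for $q=\Omega(n)$.

The difficulty for large $q$ is to find the cyclic order of the components of $H-v$ around a cut vertex $v$. We take an embedding that is as spread out as possible, and show that only $O(n/q)$ vertices can force neighboring components to interlock. Most components are then separated by curves that have few possible shapes. Viewing the region between two consecutive curves as an arc from one shape to another, the cyclic order becomes an Euler tour. We replace it by a tour that consists of a few trails which can be computed in advance.

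\subparagraph*{Lower bounds.}
The dependence on $q$ in Theorem~\ref{thm:small} and the two uniform bounds of Theorem~\ref{thm:all} are tight.

\begin{theorem}\label{thm:lower}
Fix any $p\ge3$ and let $q$ be part of the input. Then both problems are NP-complete. Unless ETH fails,
\begin{enumerate}
\item[(i)] neither problem can be solved in time $2^{o(q)}\cdot2^{n^{o(1)}}$,
\item[(ii)] \textsc{Tiling Subgraph Recognition} cannot be solved in time $2^{o(\sqrt{n/\log n})}$, and
\item[(iii)] \textsc{Tiling Induced Subgraph Recognition} cannot be solved in time $2^{o(n^{1/3})}$.
\end{enumerate}
\end{theorem}

This answers Question~\ref{q:main} under ETH. It also shows that the range $q=O(\log^2n)$ for $n^{O(\log n)}$ time cannot be extended to $q\le f(n)$ for any efficiently computable $f(n)=\omega(\log^2n)$. Indeed, adding isolated vertices to a hard instance until $q\le f(n)$ makes $n^{O(\log n)}=2^{o(q)}$. Our lower bounds need unbounded $q$ and say nothing about a single fixed tiling.

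\subsection{Further related work.}

Subgraphs of hyperbolic tilings have logarithmic treewidth~\cite{KB,Kop}, and so do their convex hulls~\cite{KPW}. The algorithm of~\cite{IK} uses sphere cut decompositions of these hulls. We use neither hulls nor sphere cuts, but we take from~\cite{IK} the idea of a table indexed by regions up to isometry together with boundary assignments. Describing part of a connected pattern by a separator and the edges at it goes back to Matou\v{s}ek and Thomas~\cite{MT}. Descriptions of hyperbolic tilings by trees with finitely many vertex types are classical; see~\cite{Cannon,CK}.

Three more known ideas enter Theorem~\ref{thm:all}. The Voronoi diagram of an unknown solution was exploited by Marx and Pilipczuk~\cite{MP} and, for well-separated points in the hyperbolic plane, by Bl\"asius et al.~\cite{Blasius}. Small isomorphic components are treated as interchangeable by Bodlaender, Nederlof and van der Zanden~\cite{BNZ}. Keeping a small connected part of an Euler tour and remembering only the degrees of the rest comes from the work of Cosmadakis and Papadimitriou~\cite{CP} on the many-visits traveling salesman problem.

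\section{Preliminaries}\label{sec:prelim}

Proofs of statements marked with $\star$ are in the appendix.

\subparagraph*{Tilings.}
We write $T=\til$ and identify $T$ with its drawing in the hyperbolic plane. A \emph{unit} is the angle $2\pi/q$. A \emph{symmetry} is an isometry that preserves the tiling. Examples are the rotations about a vertex by whole units and the reflections in lines that contain an edge. The edge length $\ell$ satisfies $\cosh(\ell/2)=\cos(\pi/p)/\sin(\pi/q)$. A \emph{half-edge} at $y$ is the closed segment from $y$ to the midpoint of an incident edge.

The Voronoi diagram of $V(T)$ is the dual tiling. Thus distinct vertices are at distance at least $\ell$, and the vertices nearest to the center of a tile are those of the tile. A point of a half-edge at $y$ has $y$ as a nearest vertex, and only the endpoints of that edge can be nearest to it.

\subparagraph*{The two variants.}
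We treat the \emph{subgraph variant} and the \emph{induced variant} together. An \emph{embedding} of $H$ is an injection $\phi\colon V(H)\to V(T)$ that preserves adjacency, and in the induced variant also non-adjacency. Vertices in its image are \emph{occupied}.

Components can be embedded far apart, so our algorithms assume that $H$ is connected and $n\ge2$. They also assume that $H$ is planar with degrees at most $q$, since otherwise we reject. For $p>n$ both variants can be solved in linear time~\cite{IK}, so we assume $p\le n$.

\subparagraph*{Pieces.}
Fix a root $r\in V(H)$. The \emph{pieces at $v$} are the components of $H-v$. The piece containing $r$ is the \emph{parent piece} and the others are \emph{child pieces}. Every vertex of a child piece at $v$ is farther from $r$ than $v$ is.

\subsection{A tree structure on $\til$.}

In an ordered rooted tree each level is linearly ordered. We write $y^+$ for the successor of $y$ in its level. The \emph{cone} $D(y)$ consists of $y$ and its descendants.

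\begin{lemma}[$\star$]\label{lem:tree}
There is an ordered rooted tree on a subset of $V(T)$ with the following properties.
\begin{enumerate}
\item[(i)] Each vertex has at least $\max\{2,pq/16\}$ and at most $pq$ children.
\item[(ii)] Each pair $yy^+$ is an edge of $T$. Every other edge of $T$ between tree vertices joins some $y$ to a child of $y$ or to the first child of $y^+$. A vertex that is neither first nor last in its level has all its neighbors in the tree.
\item[(iii)] The edges from $y$ to its children are consecutive around $y$, in the order of the children. For any $A$, only $O(1+A/p)$ of them lead to the first $A$ children.
\item[(iv)] Each vertex has one of at most eight types. By explicit rules, the type of $y$ determines the sequence of types of its children, and which children are adjacent to $y$ or to its predecessor.
\end{enumerate}
\end{lemma}

We name a tree vertex by the path to it from the root. Neighbors can then be computed in time polynomial in $p$, $q$ and the depth.

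Every cone contains a ball of $T$ of any given radius $R$, centered $O(R)$ levels below its top. To see this, take a vertex $w$ with more than $R$ vertices of the cone on either side in its level, and go down $R$ more levels. By (ii), each of the first $R$ steps of a walk from there moves the ancestor in the level of $w$ by at most one position.

\subsection{Free rays.}

In this subsection $q\ge1000$. A \emph{ray at $y$} is one of the $q$ geodesic rays that start at the vertex $y$ along an edge. For a vertex $b\ne y$, let $\Sh(y,b)$ be the closed half-plane of points at least as close to $b$ as to $y$. We say that $b$ \emph{blocks} the rays at $y$ that meet $\Sh(y,b)$. For a finite vertex set $Y\ni y$, a ray at $y$ is \emph{$Y$-free} if no other vertex of $Y$ blocks it.

Two $Y$-free rays can share only their starting point. A $Y$-free ray at $y$ avoids the half-edges at all other vertices of $Y$, and it meets an edge with both ends in $Y$ at most in $y$.

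\begin{lemma}\label{lem:shadow}
Seen from $y$, every point of $\Sh(y,b)$ is less than $2$ units from the direction of $b$. Consequently:
\begin{enumerate}
\item[(i)] $b$ blocks at most four rays at $y$;
\item[(ii)] an edge that does not contain $y$ subtends less than $4$ units at $y$;
\item[(iii)] if the angle $byb'$ is at least $4$ units, then $b$ and $b'$ are not adjacent, and a ray at $b$ that is not blocked by $y$ is not blocked by $b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The half-plane is at distance at least $\ell/2$ from $y$. Its angle of parallelism $\theta$ satisfies $\sin\theta\le1/\cosh(\ell/2)\le2\sin(\pi/q)$, so $\theta\le\frac\pi2\sin\theta$ is less than $2$ units. This gives (i). The midpoint of an edge $bb'$ lies in both $\Sh(y,b)$ and $\Sh(y,b')$, which gives (ii) and the first part of (iii). In (iii) the two half-planes are disjoint. A point that is closer to $b$ than to $y$ is therefore closer to $y$ than to $b'$.
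\end{proof}

\begin{lemma}\label{lem:blocked}
For a finite set $Y\subset V(T)$, at most $24|Y|$ rays at vertices of $Y$ are not $Y$-free.
\end{lemma}
\begin{proof}
Such a ray at $y$ meets a side of the cell of $y$ in the Voronoi diagram of $Y$, so it is blocked by the site across that side. The graph of cells sharing a side is planar, and its degrees sum to at most $6|Y|$. Now apply Lemma~\ref{lem:shadow}(i).
\end{proof}

\begin{corollary}\label{cor:enclose}
Let $G$ be an $n$-vertex subgraph of $T$. Its bounded faces contain at most $48n/q$ vertices of $T$ in their interiors. Any two vertices of $G$ are joined by only $O(1+\log n/\log q)$ internally disjoint paths in $G$.
\end{corollary}
\begin{proof}
Let $E$ be the set of enclosed vertices and $Y=E\cup V(G)$. Every ray at a vertex of $E$ hits $G$. Hence $q|E|\le24(|E|+n)$, which gives the first claim.

Internally disjoint paths of length at least two with common ends can be numbered so that $P_i\cup P_j$ encloses the paths between them. The cycle $P_{i-1}\cup P_{j+1}$ encloses at least half of the vertices of $P_i\cup P_j$. By the first claim it is longer by a factor of at least $q/96\ge q^{1/3}$.
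\end{proof}

\begin{lemma}[$\star$]\label{lem:hugeq}
For given $H$ and $p$, the answer in either variant is the same for all $q\ge\max\{1000,50n\}$.
\end{lemma}

\section{Structural properties of connected subgraphs of $\til$}\label{sec:structure}

This section is needed only for Theorem~\ref{thm:all}. We assume $q\ge1000$, put $N=2+n/q$, and fix an integer $L$ with $24\le L\le q/20$. Given an embedding $\phi$, we write $G=\phi(H)$ and call the $V(G)$-free rays at vertices of $G$ simply \emph{free}.

\subsection{Spread embeddings.}

A \emph{corner} of $G$ is the angle between two consecutive edges of $G$ at a vertex. It is \emph{open} if it contains at least nine free rays, and \emph{closed} otherwise. Open corners lie in the unbounded face. A vertex of $G$ is \emph{heavy} if more than $q/100$ of its rays are not free. By Lemma~\ref{lem:blocked}, the number $N'$ of heavy vertices is at most $2400n/q=O(N)$.

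An embedding is \emph{spread} if all closed corners of the unbounded face are at heavy vertices.

\begin{lemma}\label{lem:spread}
If $H$ has an embedding, then it has a spread embedding.
\end{lemma}
\begin{proof}
Take an embedding with the largest number of open corners. Suppose that a vertex $y$ that is not heavy has a closed corner $\alpha$ in the unbounded face. The free rays at $y$ cut the plane into sectors, and each component of $G-y$ lies in one sector. Group the components by sector. The number of groups equals the number of corners at $y$ that contain a free ray. So if $\alpha$ contains a free ray, there are more groups than open corners at $y$.

Otherwise $\alpha$ lies in one sector. Its two edges lead to different components, since a cycle through them would stay in the sector and enclose $\alpha$. We split this group in two and give each part a copy of the sector. Again there are more groups than open corners at $y$.

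A sector that holds a group contains $j\ge1$ non-free rays and has angle $j+1\le2j$ units. Hence there are at most $2q/100$ groups, and their sectors have total angle at most $4q/100$ units. Rotate the groups about $y$ by whole units so that their sectors are at least $12$ units apart. By Lemma~\ref{lem:shadow}(iii) the result is an embedding, and all free rays at other vertices remain free. Each gap between two sectors contains nine free rays at $y$. The number of open corners has increased, a contradiction.
\end{proof}

For the rest of this section we fix a spread embedding and identify $H$ with $G$.

\subsection{Stretches and pockets.}

Walk along the boundary of the unbounded face, keeping the face on the left. There are at least two open corners, for instance at the ends of a farthest pair of vertices. The open corners cut the walk into \emph{stretches}. All vertices of a stretch, except possibly its two ends, are heavy.

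Choose any free ray in each open corner and call it a \emph{gate}. The gates cut the unbounded face into open regions called \emph{pockets}. The pocket of a stretch $Q$ is bounded by $Q$, its initial gate and its final gate.

\begin{lemma}\label{lem:pocket}
For a point $w$ in the pocket of $Q$, every nearest vertex of $G$ belongs to $Q$. A $V(Q)$-free ray that starts into this pocket is free.
\end{lemma}
\begin{proof}
Suppose that $b\notin V(Q)$ is nearest to $w$. Then it is nearest to every point of the segment $wb$. This segment meets the boundary of the pocket, where all nearest vertices belong to $Q$, a contradiction. A $V(Q)$-free ray that starts into the pocket meets neither $Q$ nor the two gates again. So it stays in the pocket, and the first claim applies to all its points.
\end{proof}

A piece at $v$ is \emph{visible} if one of its vertices has an open corner, and \emph{hidden} otherwise. A child piece $P$ at $v$ is \emph{good} if there is a stretch $Q_P$ that has at most $L$ vertices, contains $v$, avoids the parent piece at $v$, and ends in $P$.

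Different good pieces have different stretches. For pieces at the same vertex this is clear. If one stretch served pieces at $v\ne v'$, then each of $v,v'$ would lie in a child piece at the other, which is impossible.

\begin{lemma}\label{lem:good}
At every vertex $v$,
\begin{enumerate}
\item[(i)] all but $O(1+N/L)$ of the visible child pieces are good;
\item[(ii)] the hidden pieces have $O(N)$ vertices in total;
\item[(iii)] in the induced variant there are only $O(N/q)$ hidden pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $t$ stretches have more than $L$ vertices. Each of them has at least $L$ edges, and an edge lies on at most two stretches. Their union is a planar graph on at most $N'+2t$ vertices. Thus $tL\le6(N'+2t)$, so $t=O(N/L)$.

If the boundary walk avoids $v$, only one piece is visible. Otherwise each visible piece $P$ has a stretch that contains $v$ and ends in $P$: walk backwards from an open corner in $P$ until $v$ is reached, and take the stretch containing the last step.

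At most one of these stretches meets the parent piece, because the walk steps from the parent piece to $v$ at most once. Indeed, two such steps would be followed by two corners at $v$ in the unbounded face. A closed curve through $v$ and these corners, otherwise inside the face, would separate the two edges and hence the parent piece.

(ii) A vertex that is not heavy has a free ray. It therefore has a corner in the unbounded face, and this corner is open. So hidden pieces consist of heavy vertices.

(iii) In each hidden piece choose a vertex $y$ at maximum hyperbolic distance from $v$. All edges of $G$ at $y$ point into one half-plane, so some corner at $y$ contains at least $q/2-1$ rays.

Suppose that $t$ of these corners lie in bounded faces. As $G$ is induced, the neighbors of $y$ along these rays are unoccupied, so they lie inside bounded faces. Corollary~\ref{cor:enclose} and the edge bound for bipartite planar graphs give $t(q/2-1)\le2(t+48n/q)$.

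Suppose that $t'$ of the corners lie in the unbounded face. They are closed, so each lies within a stretch and has at least $q/2-9$ non-free rays. Let $Y$ consist of the heavy vertices and the ends of these stretches. By Lemma~\ref{lem:pocket} those rays are not $Y$-free, and Lemma~\ref{lem:blocked} gives $t'(q/2-9)\le24(N'+2t')$. Hence $t+t'=O(N/q)$.
\end{proof}

\subsection{Fences.}

The \emph{trace} of an embedded piece at $v$ is the union of all edges of $G$ with an endpoint in the piece, without the point $v$. In the induced variant we also include all half-edges of $T$ at vertices of the piece. Traces are connected. Embeddings of the graphs $H[P\cup\{v\}]$, one for each piece $P$ at $v$, combine to an embedding of $H$ if they agree on $v$ and their traces are disjoint.

The \emph{shape} of a curve is its class under orientation-preserving symmetries.

\begin{lemma}\label{lem:fence}
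To each good piece $P$ at each vertex $v$ we can assign a simple curve from $v$ to infinity, called its \emph{fence}, so that the following hold.
\begin{enumerate}
\item[(i)] The fence starts along the angle bisector of the tile to the left of an edge from $v$ to $P$. It avoids the traces of all pieces at $v$.
\item[(ii)] Two fences, also of different vertices, are disjoint except for a common starting point.
\item[(iii)] All shapes belong to an explicit list of length $K$, where $K\le2^{24L+1}$ in the subgraph variant and $K\le L$ in the induced variant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=Q_P$, let $va_1$ be the last step of $Q$ that leaves $v$, and let $f$ be the tile to its left. Apart from its starting point, the fence will lie in the union of the pocket of $Q$ and its final gate, and will avoid $G$. This gives (ii).

\emph{Subgraph variant.} For each tile and each of its vertices, mark the midpoint between the vertex and the center of the tile. The fence goes from $v$ to the mark of $(v,f)$ and then to the mark of $(a_1,f)$. It continues alongside $Q$ as follows. At a mark of the vertex $y$, let $e$ be the next edge of $T$ clockwise around $y$.
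\begin{itemize}
\item If $e$ belongs to $G$, move within the same tile to the mark of the other endpoint of $e$.
\item If $e$ is not in $G$ and its ray at $y$ is not free, cross $e$ to the next mark of $y$.
\item If the ray is free, move in the same direction as far as $e$, and follow the ray to infinity.
\end{itemize}
The third case occurs at the final gate at the latest. Until then the curve stays in tiles at the vertices that it is passing, and in the Voronoi cells of these vertices, so it meets no gate. Each move of the first two kinds examines a new ray at a vertex of $Q$. This ray is not $V(Q)$-free, either because it contains an edge of $Q$ or by Lemma~\ref{lem:pocket}. By Lemma~\ref{lem:blocked} there are at most $24L$ such moves, and their sequence determines the shape.

\emph{Induced variant.} Let $v,a_1,a_2,\dots$ be the vertices of $f$ in order. Since $G$ is induced and $f$ is not one of its faces, there is a first unoccupied vertex $z=a_j$. The corners of $f$ at $a_1,\dots,a_{j-2}$ are closed corners of $G$. Therefore $v,a_1,\dots,a_{j-1}$ lie on $Q$, and $j\le L$. The fence goes from $v$ to the center of $f$ and then to $z$. From there it follows the ray $\rho$ at $z$ that is $\lfloor q/2\rfloor$ units clockwise from $za_{j-1}$. Its shape depends only on $j$.

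Each open corner borders two stretches, each stretch has at most one such vertex $z$, and each $z$ blocks at most four rays. We can thus choose the gates so that no gate is blocked by the vertex $z$ of an adjacent stretch.

No gate meets the interior of $f$. If it did, the reflection in its line would preserve $f$, so the gate would contain the center of $f$. Since $v$ is nearest to the center, the gate would start at $v$. But rays at $v$ do not enter $f$. Hence the interior of $f$ and the vertex $z$ lie in the pocket.

By Lemma~\ref{lem:shadow}(ii), all vertices of $Q$ are seen from $z$ within $4L\le q/5$ units of $a_{j-1}$. So $\rho$ is $(V(Q)\cup\{z\})$-free. It avoids $Q$ and both gates, and stays in the pocket. By Lemma~\ref{lem:pocket}, its points are strictly closer to $z$ than to any vertex of $G$. It therefore avoids all half-edges at occupied vertices.
\end{proof}

If at least two fences start at $v$, they cut the plane into open regions that we call the \emph{wedges at $v$}. Each wedge extends clockwise from its \emph{first} fence to its \emph{second} fence. Its \emph{width} is its angle at $v$, which is a whole number of units. The trace of every piece at $v$ lies in one wedge, and each wedge contains exactly one good piece.

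\section{Algorithms for \textsc{Tiling (Induced) Subgraph Recognition}}\label{sec:algo}

\subsection{Slabs and records.}

We work in the tree of Lemma~\ref{lem:tree}. Put
\[
A=\max\{2,\lfloor pq^{1/3}/16\rfloor\},\qquad h=\lfloor\log_An\rfloor+1=O\bigl(1+\log n/\log(pq)\bigr).
\]
Let $y_*$ be the first child of the root of the tree. Fix a vertex $o$ of depth $O(n)$ whose ball of radius $n$ lies in the cone of the last child of $y_*$.

We solve a slightly more general problem. Given a set $F$ of \emph{forbidden} vertices and edges in this ball, we look for an embedding that uses nothing from $F$ and maps $r$ to $o$. Such an embedding is \emph{admissible}. We use the same word for embeddings of parts of $H$, which need not contain $r$. By vertex-transitivity, $F=\emptyset$ is the original problem.

An \emph{anchor} is a pair $(y,y^+)$. A \emph{probe} is a sequence $\sigma=(\sigma_0,\dots,\sigma_h)$ in which each vertex is a child of the previous one. A \emph{slab} consists of an anchor and two probes $\sigma,\sigma'$ such that $\sigma_0$ and $\sigma'_0$ are children of anchor vertices and $\sigma_0$ precedes $\sigma'_0$. Its \emph{boundary} is
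\[
B=\{y,y^+\}\cup\{\sigma_i,\sigma_i':0\le i<h\}.
\]
Its \emph{region} $U$ consists of $B$, the vertices strictly between $\sigma_i$ and $\sigma_i'$ for $i<h$, and the cones of the vertices strictly between $\sigma_h$ and $\sigma_h'$. By Lemma~\ref{lem:tree}(ii), all neighbors of $U\setminus B$ lie in $U\cup D(\sigma_h)\cup D(\sigma_h')$.

A \emph{record} for $(U,B)$ is a pair $(X,\beta)$, where $X\subseteq V(H)$ and $\beta$ is an injection from a subset of $X$ to $B$. It is \emph{realized} by an admissible embedding $\psi$ of $H[X]$ into $U$ if $\beta$ is the restriction of $\psi$ to $\psi^{-1}(B)$.

Given an embedding $\phi$ of $H$, call a probe \emph{light} if $D(\sigma_h)$ has no occupied vertex and, whenever $D(\sigma_i)$ has one, $\sigma_{i+1}$ is among the first $A$ children of $\sigma_i$. Every vertex starts a light probe: among the first $A$ children, always choose one whose cone has the fewest occupied vertices, and note that $A^h>n$.

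A slab is \emph{light} if both its probes are. For a light slab, each edge of $H$ that leaves $\phi^{-1}(U)$ does so from a vertex of $\phi^{-1}(B)$.

\subsection{Dynamic programming algorithm.}

\begin{lemma}\label{lem:dp}
Given a family $\cX$ of subsets of $V(H)$, in time $(q|\cX|(1+|F|))^{O(1)}n^{O(h)}$ we can either find an admissible embedding of $H$ or report failure. The algorithm succeeds if there is an admissible embedding $\phi$ such that $\phi^{-1}(U)\in\cX$ for every slab that is light for $\phi$.
\end{lemma}
\begin{proof}
For each slab we store records with $X\in\cX$, each with one realization. We start with the realizable records in which $\beta$ is defined on all of $X$; these can be checked directly. A slab $(U,B)$ is composed from two parts $(U_1,B_1)$ and $(U_2,B_2)$ in two ways.
\begin{itemize}
\item \emph{Join.} The slab with probes $\sigma,\sigma''$ is composed from the slabs with the same anchor and with probes $\sigma,\sigma'$ and $\sigma',\sigma''$. Here $U=U_1\cup U_2\cup D(\sigma'_h)$.
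\item \emph{Lift.} Suppose $\sigma_0'=\sigma_0^+$. The first part is the slab with anchor $(\sigma_0,\sigma_0')$ whose probes are $(\sigma_1,\dots,\sigma_h)$ followed by the last child of $\sigma_h$, and $(\sigma'_1,\dots,\sigma'_h)$ followed by the first child of $\sigma'_h$. The second part is $U_2=B_2=\{y,y^+,\sigma_0,\sigma_0'\}$, for which we list all realizable records directly. Here $U=(U_1\cup U_2)\setminus\{\sigma_h,\sigma_h'\}$.
\end{itemize}
In both cases $U_1\cap U_2\subseteq B_1\cap B_2$, and $B_1\cup B_2$ contains both $B$ and $(U_1\cup U_2)\setminus U$. By Lemma~\ref{lem:tree}(ii), $T$ has no edge between $U_1\setminus U_2$ and $U_2\setminus U_1$.

We combine records $(X_1,\beta_1)$ and $(X_2,\beta_2)$ if the following three conditions hold:
\begin{enumerate}
\item they place the same vertices at the same positions of $U_1\cap U_2$, and these vertices form $X_1\cap X_2$;
\item they place no vertex outside $U$;
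\item $H$ has no edge between $X_1\setminus X_2$ and $X_2\setminus X_1$.
\end{enumerate}
In either variant, the union of the two realizations is then an admissible embedding of $H[X_1\cup X_2]$ into $U$. Its record is determined by the two given records, and we store it if $X_1\cup X_2\in\cX$. We repeat until no new record appears, and succeed if some record has $X=V(H)$.

\emph{Correctness.} We claim that for each light slab, the record of the restriction of $\phi$ is found. If the anchor is deeper than all occupied vertices, the record is empty. Otherwise use induction, from deeper anchors to higher ones, and for a fixed anchor on the number of vertices between $\sigma_0$ and $\sigma_0'$. If there is such a vertex, take a light probe from it and apply a join. If there is none, apply a lift; the two extended probes are again light. Finally, take the anchor $(y_*,y_*^+)$ and probes from the first children of $y_*$ and $y_*^+$. This slab is light and contains the whole image.

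\emph{Running time.} Call an anchor \emph{special} if its two cones contain $o$, a forbidden vertex, or an endpoint of a forbidden edge. There are $O(n(1+|F|))$ special anchors. By Lemma~\ref{lem:tree}(iv), non-special anchors with the same pair of types have isomorphic slabs and identical tables, so we keep one table for each pair of types. An anchor has $(pq)^{O(h)}=(npq)^{O(1)}$ slabs, and a slab has at most $|\cX|(n+1)^{2h+2}$ records. The computation is polynomial in the total size of the tables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $F=\emptyset$ and consider a light slab. As $H$ is connected, $X=\phi^{-1}(U)$ is determined up to complementation by the edges that leave it. These edges start at the at most $2h+2$ vertices of $\phi^{-1}(B)$. For each of the two anchor positions, there are at most $(n+1)2^q$ choices for the vertex placed there and its leaving edges.

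Now consider an occupied probe vertex. By Lemma~\ref{lem:tree}(ii) and (iii), all but $O(1+A/p)=O(q^{1/3})$ of its edges lead to children that come after the next probe vertex. For the first probe all these children are in $U$, and for the second probe none is. So either the leaving edges or the remaining edges of $H$ at this vertex number $O(q^{1/3})$. This gives at most $n\cdot2^{O(\sqrt q)}$ choices.

We can therefore list a suitable family $\cX$ of size $4^q\,n^{O(h)}\,2^{O(h\sqrt q)}$. Since $h\sqrt q\le h^2+q$ and $h=O(\log n)$, this is $2^{O(q)}n^{O(h)}$. Lemma~\ref{lem:dp} completes the proof.
\end{proof}

\subsection{Tame embeddings.}

For $q<\max\{1000,n^{1/3}\}$, Theorem~\ref{thm:all} follows from Theorem~\ref{thm:small}. Using Lemma~\ref{lem:hugeq}, we assume for the rest of this section that $\max\{1000,n^{1/3}\}\le q=O(n)$. Then $h=O(1)$ and $N=\Theta(n/q)$.

\begin{definition}
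Suppose that for each $v\in V(H)$ we have a family $\cF_v$ of sets of child pieces at $v$. An embedding is \emph{tame at $v$} if we can select one edge from $v$ to each child piece so that, for every angular interval at the image of $v$, the set of pieces whose selected edges lie in the interval belongs to $\cF_v$.
\end{definition}

\begin{lemma}\label{lem:tame}
In time polynomial in $n$, $|F|$ and $\max_v|\cF_v|$, we can find an admissible embedding or report failure. The algorithm succeeds if some admissible embedding is tame at all vertices.
\end{lemma}
\begin{proof}
Let $\phi$ be such an embedding. For a light slab put $S=\phi^{-1}(B)$, so $|S|=O(1)$. The set $\phi^{-1}(U)$ is the union of $S$ and some components of $H-S$. By Corollary~\ref{cor:enclose}, only $O(1)$ components have two neighbors in $S$ or contain $r$.

Every other component is a child piece at some $v\in S$. It is mapped into $U$ exactly if its selected edge leads into $U$. By Lemma~\ref{lem:tree}(iii), the edges from $\phi(v)$ into $U$ form an angular interval, up to $O(1)$ exceptions. Hence $\phi^{-1}(U)$ is determined by $S$, one member of $\cF_v$ for each $v\in S$, and $O(1)$ further components. List all sets of this form and apply Lemma~\ref{lem:dp}.
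\end{proof}

\subsection{Computing the families.}

Let $L$ and $K$ be as in Section~\ref{sec:structure}. Put $\tau=L$ in the subgraph variant and $\tau=0$ in the induced variant. A child piece is \emph{tiny} if it has at most $\tau$ vertices. Two tiny pieces $P,P'$ at $v$ are of the same \emph{kind} if an isomorphism from $H[P\cup\{v\}]$ to $H[P'\cup\{v\}]$ fixes $v$. There are $2^{O(e)}$ rooted planar maps with $e$ edges~\cite{Tutte}, so the number of kinds at $v$ is at most $\kappa=2^{c\tau}$ for an absolute constant $c\ge1$.

A \emph{bundle} at $v$ is a nonempty set of child pieces in which at most one piece is not tiny and the tiny pieces have at most $2\tau$ vertices in total. We do not distinguish bundles that differ only by exchanging tiny pieces of the same kind. For a sufficiently large absolute constant $C$, put
\[
k=\lceil C(K+N/L)\rceil,\qquad M=\binom{q+k}{k}\,n^{\kappa}.
\]

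A \emph{model wedge} is given by two shapes from the list of Lemma~\ref{lem:fence} and a width between $1$ and $q-1$. We require that the two curves, placed at $o$ with this angle between them, are simple and meet only at $o$.

\begin{lemma}[$\star$]\label{lem:model}
The model wedges can be listed in time polynomial in $n$ and $K$. For each of them we can compute a polynomial-size set $F$ with this property: an embedding of $v$ and a bundle at $v$ that maps $v$ to $o$ avoids $F$ if and only if all traces lie in the wedge.
\end{lemma}

Initially $\cF_v$ contains all sets of child pieces if $v$ has at most $\tau$ of them, and is empty otherwise. Thus every embedding is tame at the vertices of tiny pieces. We process the vertices $v$ by decreasing distance from $r$, in two steps.

\subparagraph*{Step 1: witnesses.}
For each bundle at $v$ and each model wedge, apply Lemma~\ref{lem:tame} to the graph induced by $v$ and the bundle. Use $v$ as the root, take $F$ from Lemma~\ref{lem:model}, and allow all subsets of the bundle at $v$. At the other vertices use the current families.

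An embedding found in this way, together with its model wedge, is a \emph{witness}. We make it tame at each vertex $w$ of the bundle by adding $O(q^2)$ sets to $\cF_w$. We regard a witness as an arc from the shape of its first fence to the shape of its second fence.

\subparagraph*{Step 2: plans.}
A \emph{plan} is a multiset of witnesses at $v$ with total width at most $q$. It must use no non-tiny piece twice, and no more tiny pieces of any kind than exist. Its \emph{signature} consists of
\begin{itemize}
\item the set $Z$ of non-tiny child pieces that it does not use,
\item the out-degree $d^+(s)$ and in-degree $d^-(s)$ of each shape $s$,
\item the total width, and the number of tiny pieces used of each kind.
\end{itemize}
For each signature with $|Z|\le k$ and $\sum_s\max\{0,d^+(s)-d^-(s)\}\le k$, we compute one plan if there is any. For fixed $Z$ this is a knapsack computation. Choose a witness for each non-tiny piece outside $Z$ in turn, then add witnesses that have only tiny pieces, and keep one partial plan for each value of the numerical data.

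Split the arcs of the plan into at most $k+K$ trails. This is possible because removing at most $k$ trails balances all degrees, after which each component has an Euler tour. Fix a cyclic order on the tiny pieces of each kind. Add to $\cF_v$ every union of
\begin{itemize}
\item a subset of $Z$,
\item the non-tiny pieces of some whole trails and of at most two subtrails, and
\item one cyclic interval of tiny pieces of each kind.
\end{itemize}

After processing $r$, we apply Lemma~\ref{lem:tame} to $H$ with $F=\emptyset$, and accept if it finds an embedding.

\begin{lemma}[Rearrangement]\label{lem:rearrange}
If $H$ has an embedding, then it has one that is tame at all vertices for the computed families.
\end{lemma}
\begin{proof}
Take a spread embedding and its fences. We modify the embedding while the algorithm runs, and maintain two invariants.
\begin{enumerate}
\item[(a)] The embedding is tame at all processed vertices.
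\item[(b)] Each unprocessed vertex $w$ is in its original position. If it has wedges, the trace of each piece at $w$ lies in its original wedge at $w$.
\end{enumerate}
Suppose that $v$ is being processed. If $v$ has fewer than two fences, then by Lemma~\ref{lem:good} it has at most $k$ non-tiny child pieces. Permute the tiny pieces of each kind so that their selected edges appear in the fixed cyclic order. This does not change the image, and the empty plan makes the embedding tame at $v$.

Now suppose that $v$ has at least two fences. Viewed as arcs between shapes, the wedges at $v$ form a closed trail. The \emph{home wedge} is the one containing the parent piece, or any wedge if $v=r$. We \emph{keep} the home wedge and all wedges whose contents are not a bundle. We also keep at most $K$ more wedges, so that the kept arcs weakly connect all shapes that occur.

If a wedge other than the home wedge does not hold a bundle, then it contains a visible piece that is not good, or hidden pieces with more than $\tau$ vertices in total. By Lemma~\ref{lem:good} there are $O(1+N/L)$ such wedges. The same lemma shows that only $O(1+N/L)$ non-tiny child pieces are not good. Since each wedge has one good piece, we keep at most $k$ wedges, and they contain at most $k$ non-tiny child pieces.

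By (a) and (b), Step~1 finds a witness for each remaining wedge, with the same bundle, shapes and width. These witnesses form a plan. It arises from a closed trail by deleting at most $k$ arcs, so Step~2 considers its signature and computes some plan with that signature.

Take the trails of the computed plan, each as a single arc, together with the kept wedges. Every shape has equal in-degree and out-degree, and the kept arcs connect all shapes that occur. So there is an Euler tour. Leave the home wedge in place. Lay out the other kept wedges and the witnesses clockwise around $v$ in the order of the tour, moving each together with its contents by an orientation-preserving symmetry.

The widths add up to $q$, and the second fence of each wedge coincides with the first fence of the next. Hence the number of wedges covering a point does not change when the point crosses a fence. Near $v$ this number is one, so the new wedges are pairwise disjoint. By the signature, every non-tiny piece is used once, and the right number of tiny pieces of each kind is used. We assign the tiny pieces of each kind to the available copies in the fixed cyclic order. The result is an embedding of $H$.

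Each trail occupies consecutive wedges, so the embedding is tame at $v$. It is tame at the earlier vertices too. Symmetries preserve tameness, witnesses were made tame in Step~1, and tameness is automatic in tiny pieces. This proves (a).

For (b), let $R$ be the complement of the home wedge. It is a connected set that contains $v$, and the image has changed only within $R$. An unprocessed vertex $w\ne v$ belongs to the parent piece at $v$, so it has not moved. Its fences start in the home wedge, and by Lemma~\ref{lem:fence}(ii) they never leave it. Therefore $R$ lies in the wedge at $w$ that contains $v$. The piece at $w$ that contains $v$ thus stays in its wedge, and the other pieces at $w$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The algorithm accepts only when it has found an embedding. By Lemmas~\ref{lem:tame} and~\ref{lem:rearrange}, it accepts whenever one exists.

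\emph{Total running time.} There are $n^{O(\kappa)}$ bundles and at most $K^2q$ model wedges. There are at most $\binom{q+k}{k}$ choices for $Z$ and for each of the two degree vectors, and $n^{O(\kappa)}$ choices for the rest of a signature. A plan has at most $\min\{2k,q\}$ trails, and $2^{\min\{k,q\}}\le\binom{q+k}k$. So each step adds $M^{O(1)}$ sets to the families, regardless of their current sizes. The total running time is $M^{O(1)}$, and it remains to choose $L$.

\emph{Subgraph variant.} Let $L=\max\{24,\lfloor\delta\log N\rfloor\}$, where the constant $\delta>0$ is so small that $L\le q/20$ and $K,\kappa=O(\sqrt N)$. Then $k=O(N/\log N)$ and $M=n^{O(N/\log N)}$. For $N\le n^{1/3}$ this is $2^{O(n^{1/3}\log n)}$. For larger $N$ we have $qk=O(n/\log n)$, and
\[
\binom{q+k}{k}=\sum_i\binom qi\binom ki\le\sum_i\frac{(qk)^i}{(i!)^2}\le e^{2\sqrt{qk}}=2^{O(\sqrt{n/\log n})}.
\]
Moreover $n^\kappa=2^{O(n^{1/3}\log n)}$, because $N=O(n^{2/3})$.

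\emph{Induced variant.} Let $L=\max\{24,\lfloor\sqrt N/40\rfloor\}$. This is at most $q/20$ since $N\le2+q^2$. Now $\kappa=1$ and $k=O(\sqrt N)$, so $M=n^{O(\sqrt N)}$. Write $q=tn^{1/3}$ with $t\ge1$. Then $k=\Theta(n^{1/3}/\sqrt t)$, and
\[
\log\binom{q+k}{k}\le k\log\frac{e(q+k)}{k}=O\Bigl(n^{1/3}\,\frac{\log(2t)}{\sqrt t}\Bigr)=O(n^{1/3}).\qedhere
\]
\end{proof}

\section{Lower bounds for \textsc{Tiling (Induced) Subgraph Recognition}}\label{sec:lower}

In this section $p$ is fixed, hidden constants may depend on $p$, and $q$ is sufficiently large in terms of $p$.

\subsection{A labeling problem.}

In \textsc{(3,3)-SAT}, each clause has at most three literals and each variable occurs at most three times. The problem is NP-complete~\cite{Tovey}. Under ETH it has no $2^{o(\nu)}$ time algorithm, where $\nu$ is the number of variables~\cite[Proposition~3.1]{BBKMZ}.

\begin{definition}[\textsc{Sum Labeling}]
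We are given a multigraph $\Gamma$. Each vertex $u$ has a multiset of $\deg(u)$ \emph{labels} from $\{0,1,2,3\}$, and each edge has a \emph{target} in $\{1,2,3\}$. The sum of all labels equals the sum of all targets. Can every vertex distribute its labels among its edges, one to each, so that the two labels on each edge add up to its target?
\end{definition}

\begin{lemma}\label{lem:label}
A \textsc{(3,3)-SAT} formula with $\nu$ variables can be transformed in polynomial time into an equivalent \textsc{Sum Labeling} instance with $O(\nu)$ vertices and edges.
\end{lemma}
\begin{proof}
We use a vertex for each variable, literal and clause, and one sink.
\begin{itemize}
\item A variable has labels $0,3$ and an edge of target $3$ to each of its two literals.
\item A literal has labels $0,1,2,3$ and three \emph{output edges} with targets $1,2,3$. One output edge goes to each clause that contains the literal, and the others go to the sink.
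\item A clause with $j$ literals has $j-1$ further edges of target $1$ to the sink. Its labels are $j$ zeros and $j-1$ ones.
\item The sink has only zeros and ones, in the numbers that make the two total sums equal.
\end{itemize}
In a solution, the output edge of target $i$ receives $i-1$ or $i$ from its literal. Each variable makes one of its literals spend the label $0$ on their common edge, and the other the label $3$. Call the first literal true. It must put $i$ on output edge $i$ for each $i$, so all three far ends have label $0$. Likewise, the far ends for the false literal all have label $1$. A clause has only $j-1$ ones, so it contains a true literal.

Conversely, a satisfying assignment gives such labels at all vertices except the sink. The targets then prescribe zeros and ones at the sink, and by the total sums their numbers are the right ones. In particular, if no choice of sink labels makes the sums equal, the formula is unsatisfiable and we output a fixed no-instance.
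\end{proof}

\subsection{Heads and adapters.}

A union of tiles $\Sigma$ is a \emph{sharp polygon} if it is a simple polygon whose interior angle at each vertex of $T$ on its boundary is at most $\pi/2$. It is then convex. Tiles not in $\Sigma$ are \emph{outer} tiles. By convexity, an outer tile meets $\Sigma$ in at most a vertex or an edge.

We grow $\Sigma$ by two operations: adding the outer tile at a boundary edge, and \emph{completing} a boundary vertex by adding all outer tiles at it. Both give a simple polygon, which is sharp as long as its angles stay small. A \emph{chord} is an edge of $T$ inside $\Sigma$ that joins two non-consecutive boundary vertices.

\begin{lemma}\label{lem:sharp}
Let $u,w$ be vertices at distance at least $4$ along the boundary of a sharp polygon $\Sigma$. Then an outer tile at $u$ and an outer tile at $w$ are disjoint, and any edge between them is a chord.
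\end{lemma}
\begin{proof}
Otherwise there is a walk of at most $2p+1$ edges that joins two distinct, non-consecutive boundary vertices and otherwise avoids $\Sigma$. Its nearest-point projection to $\Sigma$ passes over a third boundary vertex $y$. So the walk crosses the sector of points that project to $y$, which has angle at least $\pi/2$. By Lemma~\ref{lem:shadow}(ii) this takes at least $q/16>2p+1$ edges.
\end{proof}

\subparagraph*{Junctions and codes.}
Let $g=2$ in the induced variant with $p=3$, and $g=1$ otherwise. Let $q=(2g+1)m$ for an integer $m$. Start with the polygon formed by the $q$ tiles at a vertex $x$. Name neighbors of $x$ in cyclic order as
\[
a_1,b_1,b_1',\ a_2,b_2,b_2',\ \dots,\ a_m,b_m,b_m',
\]
with one unit between $b_i$ and $b_i'$ and $g$ units between all other consecutive pairs. These other pairs, $(a_i,b_i)$ and $(a_{i+1},b_i')$, are the $2m$ \emph{junctions}.

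Each junction $(a,b)$ receives a \emph{code} $c=(c_0,c_1,\dots,c_d)$, with \emph{offset} $c_0\in\{2,3,4,5\}$ and \emph{tail} $(c_1,\dots,c_d)$. The code defines a path $y_{-1}=x$, $y_0=a$, $y_1,y_2,\dots$ as follows. Number the neighbors of $y_i$ cyclically, starting with number $0$ for $y_{i-1}$. Around $y_0$ we first turn across the tile at $xa$ on the side of $b$, and the sense of rotation alternates with $i$. Let $y_{i+1}$ be neighbor number $c_i$ of $y_i$. The \emph{fan} $\Phi_i$ consists of the $c_i$ tiles at $y_i$ between neighbors $0$ and $c_i$. Its \emph{rim} is the path from $y_{i-1}$ to $y_{i+1}$ formed by those edges of its tiles that avoid $y_i$.

At each junction we enlarge the polygon and choose a boundary path called the \emph{cut}.
\begin{itemize}
\item \emph{Subgraph variant.} Tails belong to $\{2,3\}^d$, and we put $c_{d+1}=4$. Add the strip $\Phi_0,\dots,\Phi_{d+1}$ tile by tile; its first tile is already present. The rims of the odd fans form one side of the strip, through $y_0,y_2,\dots$. The rims of the even fans form the other side, through $b,y_1,y_3,\dots$. The cut is the boundary path from $y_d$ to $y_{d+1}$ around $\Phi_{d+1}$.
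\item \emph{Induced variant.} Here $d=1$, and $c_1\le q/2$ is a positive multiple of $10$. Complete, in order, the vertices of the rim of $\Phi_0$ other than $x$ and $b$. The last of them is $y_1$. Afterwards the boundary runs from $a$ through the neighbors $1,2,\dots,q-O(1)$ of $y_1$, and eventually to $b$. The cut is its part between neighbors $c_1-2$ and $c_1+2$ of $y_1$.
\end{itemize}
All boundary angles remain $O(1)$ units, so the resulting polygon $\Sigma$ is sharp. Every cut has at least four edges.

\subparagraph*{The gadgets.}
Removing the interiors of the cuts leaves $2m$ boundary arcs. A \emph{head} is the graph induced by $x$ and the outer tiles at all vertices of the arc through some $a_i$. An \emph{adapter} is defined in the same way from the arc through $b_i$ and $b_i'$; it also contains the tile at $x$ between these two vertices. Each gadget has two \emph{sides}, one for each adjacent junction. We record four properties.

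\begin{enumerate}
\item[(G1)] \emph{The gadgets share only $x$, and in the induced variant their union is an induced subgraph of $T$.} This follows from Lemma~\ref{lem:sharp}, since in the induced variant $\Sigma$ has no chord. Indeed, each completed vertex shares a tile with $x$ or with an earlier completed vertex, so all these vertices would lie strictly on one side of a chord. But every tile of $\Sigma$ contains one of them.

\item[(G2)] \emph{Up to isomorphism fixing $x$, an adapter depends only on its two codes, and a head depends only on its two tails and the sum of its two offsets.} The outer tiles along an arc are determined by the angles of $\Sigma$ along it. On the arc of a head with offsets $c_0,\bar c_0$, only the angle at $a$ depends on the offsets, and it equals $c_0+\bar c_0+2$ units.

\item[(G3)] \emph{On the union of the tiles of a gadget, every embedding agrees with a symmetry.} By Corollary~\ref{cor:enclose} a $p$-cycle of $T$ encloses no vertex. Its interior is thus dissected into tiles by diagonals, so it is a single tile. The tiles of a gadget are connected through shared edges, and the image of one tile determines the image of the next.

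\item[(G4)] \emph{A head contains the neighbors $c_0+1,\dots,q-\bar c_0-1$ of $a$. An adapter contains all neighbors of $b$, except possibly the one next to $x$ on the side of the junction. In the subgraph variant, for $1\le i\le d$, the gadget whose arc contains $y_i$ contains the neighbors $c_i+1,\dots,q-1$ of $y_i$.} Indeed, $\Sigma$ has at most two tiles at $b$ on the side of the junction, and its angle at $y_i$ is $c_i+2$ units.
\end{enumerate}

\subsection{The reduction.}

\begin{lemma}\label{lem:reduction}
A \textsc{Sum Labeling} instance with $O(\nu)$ vertices and edges can be transformed in polynomial time into an equivalent instance of either variant with $q=O(\nu)$. The pattern has $O(\nu^2\log\nu)$ vertices in the subgraph variant and $O(\nu^3)$ vertices in the induced variant.
\end{lemma}
\begin{proof}
Choose a sufficiently large $m=O(\nu)$ with $m\ge2|E(\Gamma)|$. Assign distinct tails $t_u$ to the vertices $u$ of $\Gamma$, and take one more tail $t_*$. In the subgraph variant $d=O(\log\nu)$ suffices. Call $(2,t_*)$ the \emph{dummy code}. We take the following $m$ heads and $m$ adapters:
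\begin{itemize}
\item for each edge $uw$ of target $s$, a head with tails $t_u,t_w$ and offset sum $s+4$;
\item for each occurrence of a label $\lambda$ at a vertex $u$, an adapter with the code $(\lambda+2,t_u)$ on one side and the dummy code on the other;
\item further heads and adapters with the dummy code on both sides.
\end{itemize}
The pattern $H$ is obtained by identifying their copies of $x$. In the subgraph variant an arc has $O(d)$ vertices, and in the induced variant $O(q)$. Each of them lies in at most $q$ outer tiles, which gives the size bounds.

``$\Rightarrow$'' Given a solution, place the head of each edge between the adapters of its two labels, with their dummy sides facing outwards. Separate these triples by dummy heads, and insert the remaining dummy gadgets in adapter--head pairs. Give each junction the code of its adapter side. The offset sums are correct, so by (G2) the gadgets of the resulting polygon are those of $H$. By (G1) they form an embedding.

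``$\Leftarrow$'' Consider an embedding of $H$, and denote the image of the common vertex by $x$. By (G3), the two edges of an adapter at $x$ are one unit apart. Edges of different gadgets are at least $g$ units apart, since for $p=3$ consecutive neighbors of $x$ are adjacent. As $q=m+2gm$, all $2m$ gaps are exactly $g$ units.

Consider an adapter side with code $c'$. Its path $y_0',y_1',\dots$ is in the position prescribed by the construction, and $y_0'$ is the neighbor of $x$ in the next gadget. That gadget cannot contain $y_1'$, because the adapter contains $y_1'$ in the subgraph variant, and a neighbor of $y_1'$ other than $x$ in the induced variant. Since $c_0'\ge2$, (G4) shows that the next gadget is not an adapter. So heads and adapters alternate.

The tiles of a head are placed rigidly, and $x$ is a neighbor of $a$ outside them. This defines actual offsets $c_0,\bar c_0\ge0$ with the prescribed sum, and hence an actual code for each side of the head. Let $c$ be the code of the head side facing $c'$. We claim that, lexicographically,
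\begin{equation}\label{eq:lex}
(c_0,-c_1,c_2,-c_3,\dots)\ \ge\ (c_0',-c_1',c_2',-c_3',\dots).
\end{equation}
Let $i$ be the first index with $c_i\ne c_i'$, so that the two paths agree up to $y_i$.
\begin{itemize}
\item If $i=0$ and $c_0<c_0'$, then the head contains $y_1'$ by (G4), which we have excluded.
\item In the subgraph variant let $i\ge1$. If $i$ is even and $c_i<c_i'$, the head contains the adapter's vertex $y'_{i+1}$. If $i$ is odd and $c_i>c_i'$, the adapter contains the head's vertex $y_{i+1}$.
\item In the induced variant let $i=1$. If $c_1>c_1'$, then $c_1\ge c_1'+10$, and both gadgets contain neighbor $c_1'+2$ of $y_1$.
\end{itemize}
This proves~\eqref{eq:lex}.

The head sides and the adapter sides have the same multiset of tails. Their offsets have the same sum, since the labels and the targets do. So the two sides of~\eqref{eq:lex}, summed over all $2m$ facing pairs, give the same vector. A sum of lexicographically nonnegative vectors vanishes only if each of them does. Hence $c=c'$ for every facing pair.

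Now subtract $2$ from the offsets of the head sides with tail $t_u$. This distributes the labels of $u$ among its edges, and every edge meets its target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:hugeq} we may assume $q=O(n)$ when verifying a solution. An embedding can then be written down and checked in polynomial time using Lemma~\ref{lem:tree}, so both problems are in NP. Lemmas~\ref{lem:label} and~\ref{lem:reduction} give NP-hardness. Composed with these reductions, an algorithm as in (i), (ii) or (iii) would solve \textsc{(3,3)-SAT} in time $2^{o(\nu)}$.
\end{proof}

\section{Conclusion}

When the degree of a hyperbolic tiling is part of the input, the optimal running time under ETH is $2^{\Theta(\sqrt{n/\log n})}$ for recognizing subgraphs and $2^{\Theta(n^{1/3})}$ for recognizing induced subgraphs. In terms of the degree, a factor $2^{\Theta(q)}$ on top of quasi-polynomial time is sufficient and, under ETH, necessary. This paper does not settle the following questions.
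\begin{itemize}
\item Is the exponent $\log n/\log(pq)$ in Theorem~\ref{thm:small} optimal for all $p$ and $q$?
\item Theorem~\ref{thm:all} gives polynomial time when $n/q$ is bounded. Are the two problems fixed-parameter tractable in $n/q$?
\item Our gadgets rely on cycles for their rigidity. Do the problems remain NP-hard for unbounded $q$ when the pattern is a tree?
\end{itemize}

\appendix

\section{Missing proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
\emph{Layers.} We use the standard construction of $T$ from concentric cycles $C_0,C_1,\dots$, where $C_0$ bounds a tile. Picture $C_{i+1}$ below $C_i$, both running from left to right. If $y\in C_i$ has $u(y)$ edges to $C_{i-1}$, give it $q-2-u(y)$ edges downwards. Two consecutive downward edges bound a tile that has a top path of $t$ edges on $C_i$ and a bottom path of $p-2-t$ edges on $C_{i+1}$. The following facts hold by induction on $i\ge1$.
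\begin{itemize}
\item If $p=3$, then $u\in\{1,2\}$ and $t\in\{0,1\}$.
\item If $p,q\ge4$, then $u\in\{0,1\}$ and $t\in\{0,1\}$.
\item If $q=3$, then $u\in\{0,1\}$ and $t\in\{1,2\}$. Bottom paths have at least $p-4\ge3$ edges, so each vertex with $u=0$ has a neighbor with $u=0$ on its cycle.
\end{itemize}
All faces have length $p$ and all degrees are $q$. Making every face a regular hyperbolic $p$-gon with angles $2\pi/q$ gives a complete simply connected hyperbolic surface, so this graph is $T$.

\emph{Parents.} Each vertex of $C_{i+1}$ is the left endpoint of a bottom edge of exactly one tile. If that tile has $t=0$, the parent is its top vertex. If $t=2$, the parent is its middle top vertex. If $t=1$, the first $\lfloor(p-3)/2\rfloor$ such vertices become children of the left top vertex, and the others become children of the right one. Our tree consists of one vertex of $C_1$ and its descendants.

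(i) For $q\ge4$, the vertex $y$ has $(q-3-u(y))(p-2)+p-3$ children. This is at least $q-5$ if $p=3$, and at least $(q-3)(p-2)-1$ if $p\ge4$. For $q=3$ it has at least $\lfloor(p-3)/2\rfloor$ children. For hyperbolic $p,q$ these bounds are all at least $\max\{2,pq/16\}$. The upper bound holds because every child shares a tile with $y$.

(ii) Let $yw$ be a downward edge. Then $w$ is the first bottom vertex of the tile to the right of this edge, and $y$ is its first top vertex. By our rules, $w$ is a child of $y$ or the first child of $y^+$. The latter also holds if this tile has no bottom edge. The only other edges of $T$ lie on the cycles, and (ii) follows.

(iii) The order of the edges is given by planarity. The lower ends of consecutive downward edges at $y$ are $p-2$ positions apart.

(iv) For $q\ge4$, let the type of $y$ be $u(y)$. For $q=3$, let it be the triple of $u$-values of $y$ and its two neighbors on the cycle. The type determines the values $t$ of the tiles below $y$. These determine the positions of the children on their bottom paths, and hence their types and their upward edges.
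\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hugeq}]
Let $q,q'\ge\max\{1000,50n\}$, and suppose that the connected graph $H$ embeds in $T_{p,q}$. We show by induction on $n$ that it embeds in $T_{p,q'}$. This is clear for $n\le2$.

Suppose that $H$ is $2$-connected. By Corollary~\ref{cor:enclose}, the outer cycle of its image encloses no vertex of $T_{p,q}$. So this cycle contains all $n$ vertices, and its interior is dissected into tiles by diagonals. Rebuild this dissected polygon in $T_{p,q'}$, attaching one tile at a time along a boundary edge. All angles stay below $n$ units, hence below $\pi$. The polygon therefore stays convex, and each new tile meets it only in the attaching edge. A convex polygon contains every edge between two of its vertices, so we obtain an embedding in either variant.

Otherwise let $v$ be a cut vertex. For each piece $P$ at $v$, embed $H[P\cup\{v\}]$ by induction, always with the same image of $v$. By Lemma~\ref{lem:shadow}(ii), $P$ is seen from there within an angle of less than $4|P|$ units. Since $\sum_P(4|P|+5)\le9n\le q'$, we can rotate the pieces by whole units so that these angles are at least $4$ units apart. By Lemma~\ref{lem:shadow}(iii) the result is an embedding.
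\end{proof}

\section{Missing proof of Section~\ref{sec:algo}}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Each listed curve consists of $O(L)$ segments followed by part of a ray. The segments join vertices, marks or tile centers, so their intersections are determined by incidences in the tiling. A ray lies on a line of reflection and thus follows edges of the barycentric subdivision. For $q\ge1000$ these edges have lengths between an absolute positive constant and $O(\log(pq))$.

The initial segments stay within distance $O(L\log(pq))$ of $o$. If two of the rays cross, they do so at an angle of at least $\pi/\max\{p,q\}$. By the hyperbolic law of sines, the crossing is then also within distance $O(L\log(pq))$ of $o$. If they overlap, one contains the starting point of the other.

It therefore suffices to follow each curve through polynomially many cells of the subdivision. This decides whether the curves are simple and meet only at $o$. It also finds everything they meet within distance $(n+1)\ell$ of $o$. We compare cells using the names from Lemma~\ref{lem:tree}, in a cone containing a sufficiently large ball.

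Within the ball of radius $n$ around $o$, we forbid all edges that meet one of the two curves in a point other than $o$, and all edges at $o$ that start outside the wedge. In the induced variant we also forbid each vertex other than $o$ that has a half-edge meeting one of the curves. A trace is connected and has $o$ in its closure. So it lies in the wedge exactly if it avoids both curves and leaves $o$ inside the wedge, which is what these rules express.
\end{proof}

\end{document}
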